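# Sharp minimax tests for the equality of two distributions on a large alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent samples of size $n$ are drawn from unknown distributions $P$ and $Q$ on $k$ symbols. The closeness testing problem is to decide whether $P=Q$ or $d_{TV}(P,Q)\ge\varepsilon$, with error probabilities at most $\delta$. Its sample complexity is known up to constant factors. We determine it up to a factor $1+o(1)$ as $k\to\infty$, for $\varepsilon$ bounded away from 1, $\delta$ bounded away from $1/2$ and $\log(1/\delta)=o(k)$. The last condition describes the whole range where testing is cheaper, in order of magnitude, than learning.

The test is a studentized U-statistic of order 2. Each symbol is weighted according to its number of occurrences, and the weights come from an extremal problem over Poisson mixtures. We obtain the limit of the minimax error probabilities, and their exact exponent when they vanish.

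When the samples are much smaller than the alphabet, the sample complexity is equivalent to $\{(1-\varepsilon)z_{1-\delta}^2k^2/(e\,\varepsilon^4)\}^{1/3}$, where $z_{1-\delta}$ is the Gaussian quantile. The optimal test then essentially uses only the symbols seen exactly twice. The usual rate-optimal chi-square test needs at least 25% more observations.

**Key words:** closeness testing, two-sample problem, large alphabet, U-statistic, minimax hypothesis testing, sharp asymptotics.

**MSC:** 62G10, 62H17, 62C20, 62G20.

## 1 Introduction

Word counts, species counts and sequencing reads take values in alphabets whose size is comparable to the sample size, or much larger. The underlying distribution cannot be estimated from such data, but hypotheses about it can often still be tested. This fact has been studied both in statistics and in computer science, see the review [2].

We observe two independent samples of size $n$, from distributions $P=(p_i)$ and $Q=(q_i)$ on $\{1,\dots,k\}$. Nothing is assumed about either distribution. We test
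$$H_0:\ P=Q$$
against
$$H_1:\ (P,Q)\in G(\varepsilon)=\Big\{(P,Q):\ \tfrac12\sum_{i=1}^k|p_i-q_i|\ge\varepsilon\Big\}.$$

Batu et al. [3] showed that about $k^{2/3}$ observations suffice for fixed $\varepsilon$, and Valiant [19] proved that this exponent is optimal. The dependence on $\varepsilon$ was found by Chan, Diakonikolas, Valiant and Valiant [7], using a chi-square type statistic close to that of [1]. Another proof is given in [9]. Finally, Diakonikolas et al. [8] showed that error probabilities $\delta$ require a sample size of order
$$\Big(\frac{k^2\log(1/\delta)}{\varepsilon^4}\Big)^{1/3}+\frac{\sqrt{k\log(1/\delta)}+\log(1/\delta)}{\varepsilon^2},\tag{1}$$
see also [6]. Unequal sample sizes are treated in [4] and local rates in [16]. These results all leave at least a constant factor undetermined. They do not say which rate-optimal test should be used, or what power can be attained.

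Sharp results exist for the one-sample problem of testing uniformity. They include the error exponents of Huang and Meyn [13], the sample complexity $(1+o(1))\sqrt{k\log(1/\delta)}/\varepsilon^2$ of Gupta and Price [12], and the minimax risk of Kipnis [15]. Earlier, Ermakov [10] studied the asymptotic minimaxity of chi-square tests. In these works the null distribution is known, and the first term of (1) does not appear. To our knowledge, the sharp asymptotics of the two-sample problem have remained open. We establish them here.

Our approach comes from the work of Butucea and Zgheib [5] on Toeplitz covariance matrices, which builds on the theory of Ingster and Suslina [14]. They pool all observations that share one parameter, namely one diagonal of the matrix, and estimate the square of this parameter by a U-statistic of order 2. They combine these estimates with weights solving a max-min problem. The other half of the saddle point, with one random sign per diagonal, gives their lower bound.

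In our problem the symbols play the role of the diagonals. The new difficulty is that the probability of a symbol is an unknown nuisance parameter. It determines the variance under the null hypothesis, and it cannot be estimated from one or two occurrences. We therefore let the weights depend on the observed counts, and the extremal problem becomes an optimization over Poisson mixtures.

Two other ingredients are borrowed. Random signs on a large alphabet were used by Paninski [18]. Hiding light informative symbols among heavier uninformative ones is the idea behind the lower bounds of [3, 19, 7], and its version with independent symbols is in [9].

### 1.1 Minimax framework

For a possibly randomized test $\chi$, put
$$\mathrm{err}_0(\chi)=\sup_P\mathbb E_{P,P}(\chi),\qquad \mathrm{err}_1(\chi)=\sup_{(P,Q)\in G(\varepsilon)}\mathbb E_{P,Q}(1-\chi).$$
The minimax type II error at level $\alpha$ and the minimax total error are
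$$\beta_\alpha=\inf_{\chi:\ \mathrm{err}_0(\chi)\le\alpha}\mathrm{err}_1(\chi),\qquad\gamma=\inf_\chi\{\mathrm{err}_0(\chi)+\mathrm{err}_1(\chi)\}.$$
The sample complexity $n^*(k,\varepsilon,\delta)$ is the least $n$ for which some test has both errors at most $\delta$.

Limits are taken as $k\to\infty$, and $n,\varepsilon,\delta$ may depend on $k$. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ stays bounded away from 0 and $\infty$. The standard Gaussian distribution function is $\Phi$, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. Throughout,
$$\rho=\frac{2n}{k},\qquad m=\min(n,k),\qquad\pi_l(\lambda)=e^{-\lambda}\frac{\lambda^l}{l!}.$$

### 1.2 Summary of the results

Let $\mathcal N(\rho)$ be the set of finitely supported laws $\nu$ of a pair $(\Lambda,D)$ of nonnegative variables such that
$$\mathbb E\Lambda\le\rho,\qquad\mathbb ED\ge\rho,\qquad D=0\ \text{ on }\{\Lambda=0\}.$$
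For $l\ge0$ put $f_l=\mathbb E[\Lambda^2\pi_l(\Lambda)]$, which is positive, and $g_l=\mathbb E[D^2\pi_l(\Lambda)]$. Define
$$I(\nu)=\frac12\sum_{l\ge0}\frac{g_l^2}{f_l},\qquad J(\rho)=\inf_{\nu\in\mathcal N(\rho)}I(\nu),\qquad u=u(n,k,\varepsilon)=\Big(\frac{k\,\varepsilon^4J(\rho)}{1-\varepsilon}\Big)^{1/2}.\tag{2}$$
We show that closeness testing is asymptotically as hard as testing $N(0,1)$ against $N(u,1)$. The consequences are listed in Table 1.

| Regime | $u^2$, up to $1+o(1)$ | Weight of a symbol seen $j$ times | $n^*$, up to $1+o(1)$ |
|---|---|---|---|
| $n/k\to0$ | $\dfrac{4e\,n^3\varepsilon^4}{(1-\varepsilon)k^2}$ | $\mathbf 1\{j=2\}+\zeta/j$, $\zeta$ small | $\Big(\dfrac{(1-\varepsilon)z^2k^2}{e\,\varepsilon^4}\Big)^{1/3}$ |
| $n\asymp k$ | $k\varepsilon^4J(2n/k)$ | given by (5) | $\dfrac k2\,J^{-1}\Big(\dfrac{4z^2}{k\varepsilon^4}\Big)$ |
| $n/k\to\infty$ | $\dfrac{2n^2\varepsilon^4}{k}$ | $1/j$ | $\dfrac{z\sqrt{2k}}{\varepsilon^2}$ |

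*Table 1. Sharp asymptotics for closeness testing, with $z=z_{1-\delta}$.*

Section 2 introduces the test and states the general results. Section 3 evaluates the extremal problem for sparse and for dense samples. Section 4 compares our test with the chi-square test. The theorems are proved in Section 5, and the auxiliary results in Section 6.

## 2 Test procedure and results for general sample sizes

### 2.1 The weighted statistic

We first work in the *Poisson model*, where the two sample sizes are independent Poisson variables with mean $n$. The counts $X_i$ and $Y_i$ of symbol $i$ in the two samples are then independent Poisson variables with means $np_i$ and $nq_i$. Put
$$N_i=X_i+Y_i,\qquad\lambda_i=n(p_i+q_i),\qquad\theta_i=\frac{p_i-q_i}{p_i+q_i},$$
with $0/0=0$.

Label an occurrence $+1$ if it lies in the first sample and $-1$ otherwise, and list the occurrences in random order. Given $N=(N_i)_i$, the labels are independent, and the labels $s_{i1},\dots,s_{iN_i}$ of symbol $i$ have mean $\theta_i$. Hence
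$$U_i=\sum_{r<r'}s_{ir}s_{ir'}=\frac{(X_i-Y_i)^2-N_i}{2}$$
has conditional mean $\binom{N_i}2\theta_i^2$.

Let $\mathcal W$ be the set of positive sequences $w=(w_j)_{j\ge2}$ such that $jw_j$ is constant for large $j$. We set $w_0=w_1=0$ and define
$$T=\sum_iw_{N_i}U_i,\qquad S^2=\sum_iw_{N_i}^2\binom{N_i}2,\qquad M=\sum_i\theta_i^2w_{N_i}\binom{N_i}2.\tag{3}$$
The test statistic is $T$. Its conditional mean is $M$, and its conditional variance under $H_0$ is $S^2$, which is observable.

To choose the weights, put
$$a(w,\nu)=\frac12\sum_{l\ge0}w_{l+2}\,g_l,\qquad b(w,\nu)=\frac12\sum_{l\ge0}w_{l+2}^2\,f_l.$$
If $(P,Q)\in G(\varepsilon)$, the empirical law $\nu$ of the $k$ pairs $(\lambda_i,\lambda_i|\theta_i|/\varepsilon)$ belongs to $\mathcal N(\rho)$. The identity $\binom j2\pi_j(\lambda)=\lambda^2\pi_{j-2}(\lambda)/2$ gives
$$\mu:=\mathbb EM=k\varepsilon^2a(w,\nu),\qquad v:=\mathbb ES^2=k\,b(w,\nu).\tag{4}$$
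We want the smallest value of $\mu^2/v$ over the alternative to be as large as possible.

**Proposition 1.** *For $\rho>0$ and $0<t\le1$, we have $0<t^4J(\rho)\le J(t\rho)\le tJ(\rho)$. In particular, $J$ is a continuous increasing bijection of $(0,\infty)$. Moreover,*
$$\sup_{w\in\mathcal W}\ \inf_{\nu\in\mathcal N(\rho)}\frac{a(w,\nu)^2}{b(w,\nu)}=J(\rho).\tag{5}$$

The next proposition controls the fluctuations of $T$ for every pair $(P,Q)$.

**Proposition 2.** *Let $w\in\mathcal W$. In the Poisson model, $T=M+T_1+T_2$. Given $N$, the variables $T_1$ and $T_2$ are centered and uncorrelated, and $T_2=\sum_i\xi_i$ has independent centered terms. Under $H_0$ we have $M=T_1=0$. There are constants $c,C>0$, depending only on $w$, such that for $0<x<1$ and $|\tau|\le c$:*

*(a) $\mathrm{Var}(T_1\mid N)\le CM$ and $\mathbb P(T_1\le-xM\mid N)\le e^{-cx^2M}$.*

*(b) $S^2-CM\le\mathrm{Var}(T_2\mid N)\le S^2$, and*
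$$\sum_i\mathbb E(|\xi_i|^3\mid N)\le CS^2,\qquad\log\mathbb E(e^{\tau T_2}\mid N)\le\tfrac12\tau^2S^2(1+C|\tau|).$$

*(c) $\mathrm{Var}(M)\le C\mu$, $\mathrm{Var}(S^2)\le Cm$, and*
$$\mathbb P(M\le(1-x)\mu)\le e^{-cx^2\mu},\qquad\mathbb P(S^2\ge v+xm)\le e^{-cx^2m}.$$

### 2.2 Sharp optimality and sample complexity

In the Poisson model, for $z>0$, we reject $H_0$ when
$$T>z\widetilde S,\qquad\text{where }\ \widetilde S^2=S^2+z\sqrt m.\tag{6}$$
The term $z\sqrt m$ protects the test when few symbols are repeated.

For samples of fixed size $n$, we choose $\eta\in(0,1)$ and draw two independent Poisson numbers with mean $n'=(1-\eta)n$. We keep that many observations from the two samples and apply (6) with $n'$ in place of $n$. If one of the numbers exceeds $n$, we accept $H_0$. Call this test $\chi^*=\chi^*(w,\eta,z)$.

Our standing assumption is
$$k\to\infty,\qquad0<\varepsilon\le\varepsilon_0<1,\qquad\liminf u>0,\qquad u^2=o(k).\tag{7}$$

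**Theorem 1.** *Assume (7) and $u\asymp1$, and let $0<\alpha<1/2$.*

**Lower bound.** *We have*
$$\beta_\alpha\ge\Phi(z_{1-\alpha}-u)+o(1),\qquad\gamma\ge2\Phi(-u/2)+o(1).$$

**Upper bound.** *Suppose that $\rho\to\rho_0\in[0,\infty]$, and let $\eta\in(0,1)$. There is $w\in\mathcal W$, depending only on $\rho_0,\eta,\varepsilon_0$, such that for each fixed $z>0$,*
$$\mathrm{err}_0(\chi^*)\le1-\Phi(z)+o(1),\qquad\mathrm{err}_1(\chi^*)\le\Phi\big(z-(1-\eta)^3u\big)+o(1).$$

Pass to subsequences along which $\rho$ and $u$ converge. Take $z$ slightly above $z_{1-\alpha}$, or $z=\lim u/2$, and let $\eta\to0$. This gives, with no condition on $\rho$,
$$\beta_\alpha=\Phi(z_{1-\alpha}-u)+o(1),\qquad\gamma=2\Phi(-u/2)+o(1).\tag{8}$$

The same weights are optimal when the error probabilities vanish.

**Theorem 2.** *Assume (7) and $u\to\infty$.*

**Lower bound.** *We have $\gamma\ge\exp\{-(1+o(1))u^2/8\}$.*

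**Upper bound.** *Suppose that $\rho\to\rho_0\in[0,\infty]$. With the weights of Theorem 1 and $z=(1-\eta)^3u/2$, both errors of $\chi^*$ are at most $\exp\{-(1-o(1))z^2/2\}$.*

As before, it follows that $\log\gamma\sim-u^2/8$ with no condition on $\rho$.

**Corollary 1.** *Let $k\to\infty$, $0<\varepsilon\le\varepsilon_0<1$, $0<\delta\le\delta_0<1/2$ and $\log(1/\delta)=o(k)$. Then*
$$n^*(k,\varepsilon,\delta)\sim\frac k2\,J^{-1}\Big(\frac{4(1-\varepsilon)z_{1-\delta}^2}{k\varepsilon^4}\Big).$$

## 3 Sparse and dense samples

For small and for large $\rho$, problem (5) has explicit asymptotic solutions.

**Proposition 3.**

*(i) For all $\rho>0$,*
$$\frac{\rho^4}{2(\rho+2)^2}\le J(\rho)<\frac{\rho^2}2.$$
*For the weights $w_j=1/j$, the left-hand side is a lower bound on $a^2/b$ over $\mathcal N(\rho)$.*

*(ii) Let $\zeta\in(0,1)$ and $w_j=\mathbf 1\{j=2\}+\zeta/j$. Let $\rho$ be small enough in terms of $\zeta$ and $\varepsilon_0$. For all $\varepsilon\in[0,\varepsilon_0]$ and all $\nu\in\mathcal N(\rho)$ under which $\varepsilon D\le\Lambda$,*
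$$\frac{a(w,\nu)^2}{b(w,\nu)}\ge e^{-2\zeta}(1-\zeta)^4\,\frac{e\rho^3}{2(1-\varepsilon+4e\zeta)}.$$

*(iii) As $\rho\to0$, $J(\rho)\sim e\rho^3/2$.*

The value $\rho^2/2$ corresponds to random sign perturbations of the uniform distribution. By (i), these are asymptotically least favorable when $n/k\to\infty$, but not when $n\asymp k$.

Inserting Proposition 3 in Corollary 1 gives the following formulas.

**Theorem 3.** *Under the assumptions of Corollary 1, put $z=z_{1-\delta}$.*

**1. Sparse samples.** *If $z^2/(k\varepsilon^4)\to0$, then*
$$n^*\sim\Big(\frac{(1-\varepsilon)z^2k^2}{e\,\varepsilon^4}\Big)^{1/3}.$$

**2. Dense samples.** *If $z^2/(k\varepsilon^4)\to\infty$, then $n^*\sim z\sqrt{2k}/\varepsilon^2$.*

When $\delta\to0$, one may replace $z^2$ by $2\log(1/\delta)$. In the dense case the result is then twice the sample complexity of uniformity testing found in [12].

The sparse constant has a simple interpretation. Apart from the term $\zeta/j$, the statistic looks only at symbols seen exactly twice. It scores $+1$ if both occurrences lie in the same sample, and $-1$ otherwise. The least favorable alternative spreads the discrepancy over almost all the symbols, which uses mass $\varepsilon$ and produces a mean score $2n^2\varepsilon^2/k$. The remaining mass creates as many uninformative pairs as possible. Since $\pi_2(\lambda)/\lambda$ is maximal at $\lambda=1$, it can create $n(1-\varepsilon)/e$ of them, and this number is the variance of the score.

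## 4 Comparison with the chi-square test and remaining cases

The statistic of [7] is
$$Z=\sum_{i:\,N_i>0}\frac{(X_i-Y_i)^2-N_i}{N_i},$$
that is, $T$ with $w_j=2/j$. By Proposition 3(i), these weights are sharp optimal for dense samples. They are not optimal for sparse samples. Put
$$\kappa=2e\sum_{j\ge2}(1-1/j)\,\pi_j(2).$$
The terms $j\le7$ already give $\kappa>1.98$.

**Proposition 4.** *Assume (7), $u\asymp1$ and $n/k\to0$. In the Poisson model, every test $\mathbf 1\{Z>t\}$ or $\mathbf 1\{Z>tS\}$, with $t$ deterministic, has total error at least $2\Phi(-u/(2\sqrt\kappa))+o(1)$.*

In this regime $u^2$ is proportional to $n^3$. To reach a given total error, these tests therefore need at least $\kappa^{1/3}>1.25$ times the optimal sample size.

Our results do not cover unequal sample sizes, $\varepsilon\to1$, or $\log(1/\delta)$ of order $k$ and larger. In the last case (1) has the same order as the cost $(k+\log(1/\delta))/\varepsilon^2$ of learning both distributions. For $n\asymp k$, the sharp constant is characterized by (2) and (5), but we have no closed form for it.

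## 5 Proofs

**Proof of Theorems 1 and 2.** By passing to subsequences, we may assume that $\rho\to\rho_0\in[0,\infty]$. Propositions 1 and 3 give $J(\rho)\asymp\min(\rho^2,\rho^3)$. Hence
$$u\sqrt m\asymp\frac{n^2\varepsilon^2}{n+k},\qquad u^2=o(m).\tag{9}$$
The second relation is part of (7) when $n\ge k$. When $n<k$, it follows from
$$u^2/n\asymp\rho^2\varepsilon^4\le(\rho^3\varepsilon^4)^{2/3}\asymp(u^2/k)^{2/3}.$$
In particular $m\to\infty$. If $\rho_0>0$, then $\rho^2\varepsilon^4\asymp u^2/k$, so that $\rho\varepsilon^2\to0$ and $\varepsilon\to0$.

Call a sequence *negligible* if, for every constant $K$, it is eventually at most $e^{-Ku^2}$. Such a sequence tends to 0. Put $x_k=(u/\sqrt m)^{1/4}$, so that $x_k\to0$. For every $c>0$, the sequences $\exp(-cx_k^2u\sqrt m)$ and $\exp(-cx_k^2m)$ are negligible.

**Lower bounds.** Let $(\lambda,d)$ be a random pair with $0\le d\le\lambda$, and let $\sigma$ be an independent uniform sign. We define two laws for a pair of counts. Under $F_0$, the counts are conditionally independent Poisson variables with common mean $\lambda/2$. Under $F_1$, their means are $(\lambda+\sigma d)/2$ and $(\lambda-\sigma d)/2$. Write $dF_1/dF_0=1+R$, so that $\mathbb E_0R=0$.

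**Lemma 1.** *Let $\eta>0$ be small enough in terms of $\varepsilon_0$, and put $\bar\rho=(1+\eta)\rho$ and $\bar\varepsilon=(1+\eta)\varepsilon$. The law of $(\lambda,d)$ can be chosen so that*
$$\mathbb E\lambda\sim\bar\rho,\quad\mathbb Ed\sim\bar\rho\bar\varepsilon,\quad\lambda\le C\max(1,\rho),\quad d\le C\rho\varepsilon,\quad\mathbb E_0|R|^3=o(\mathbb E_0R^2),$$
*and so that $\bar u^2:=k\,\mathbb E_0R^2$ satisfies $cu^2\le\bar u^2\le(1+C_0\eta)u^2$ for large $k$. The positive constants do not depend on $k$, and $C_0$ depends only on $\varepsilon_0$.*

*Reduction to two simple hypotheses.* Draw $(\lambda_i,d_i,\sigma_i)$ independently for the $k$ symbols. Chernoff's and Hoeffding's inequalities show that, outside an event of probability at most $6\exp(-cx_k^2m)$,
$$\sum_i\lambda_i\sim2(1+\eta)n,\qquad\sum_id_i\sim2(1+\eta)n\bar\varepsilon,\qquad\sum_i\sigma_id_i=o(n\varepsilon).$$
Let $A$ and $B$ be the total Poisson means of the two samples, and let $P$ and $Q$ be the normalized vectors of means. On the above event, $A\sim B\sim(1+\eta)n$. Under the null prior, $P=Q$. Under the alternative prior, the triangle inequality gives
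$$d_{TV}(P,Q)\ge\frac{\sum_id_i-|A-B|}{2A}=(1+o(1))\bar\varepsilon\ge\varepsilon.$$

Both samples contain at least $n$ observations, except with negligible probability. Put each sample in random order and keep its first $n$ elements. Given the means and the two totals, these are independent samples from $P$ and $Q$. Thus every test $\chi$ for our problem yields a test of $F_0^{\otimes k}$ against $F_1^{\otimes k}$ whose errors exceed $\mathrm{err}_0(\chi)$ and $\mathrm{err}_1(\chi)$ by at most negligible terms.

The likelihood ratio of this simple problem is $L=\prod_i(1+R_i)$, where the $R_i$ are independent copies of $R$.

*The case $u\asymp1$.* Along a subsequence, $\bar u\to\bar u_0\in(0,\infty)$. Since $k\,\mathbb E_0|R|^3\to0$, Lyapunov's condition holds. Hence $\sum_iR_i\Rightarrow N(0,\bar u_0^2)$, while $\sum_iR_i^2\to\bar u_0^2$ and $\max_i|R_i|\to0$ in probability. Under $F_0^{\otimes k}$ we obtain
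$$\log L=\sum_iR_i-\tfrac12\sum_iR_i^2+o_P(1)\Rightarrow N(-\bar u_0^2/2,\ \bar u_0^2).$$
By Le Cam's third lemma, the limit under $F_1^{\otimes k}$ is $N(\bar u_0^2/2,\bar u_0^2)$. The Neyman–Pearson lemma now gives
$$\beta_\alpha\ge\Phi(z_{1-\alpha}-\bar u_0)+o(1),\qquad\gamma\ge2\Phi(-\bar u_0/2)+o(1).$$
Letting $\eta\to0$ proves the lower bound of Theorem 1.

*The case $u\to\infty$.* For $0<s<1$ and $y\ge-1$,
$$\big|(1+y)^s-1-sy+\tfrac12s(1-s)y^2\big|\le C|y|^3.$$
As $\mathbb E_0R^2\to0$, Lemma 1 yields
$$\log\mathbb E_0L^s=-\tfrac12s(1-s)\bar u^2(1+o(1)).$$
Let $\widetilde{\mathbb P}$ have density proportional to $L^{1/2}$ with respect to $F_0^{\otimes k}$. For fixed $0<t<1/2$, we get $\log\widetilde{\mathbb E}L^{\pm t}=(t^2/2+o(1))\bar u^2$. Markov's inequality then gives $\widetilde{\mathbb P}(|\log L|>t\bar u^2)\to0$. The least total error in the simple problem is therefore
$$\mathbb E_0\min(1,L)=\mathbb E_0L^{1/2}\cdot\widetilde{\mathbb E}\,e^{-|\log L|/2}\ge\exp\{-(1/8+t/2+o(1))\bar u^2\}.$$
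Subtracting negligible terms does not change this exponent. Letting $t\to0$ and $\eta\to0$ proves the lower bound of Theorem 2.

**Upper bounds.** The weights are provided by the following lemma.

**Lemma 2.** *Assume (7) and $\rho\to\rho_0$, and let $\eta\in(0,1)$. There are $w\in\mathcal W$ and $c>0$, depending only on $\rho_0,\eta,\varepsilon_0$, such that for large $k$ and all $(P,Q)\in G(\varepsilon)$,*
$$\mu\ge(1-\eta)u\sqrt v\qquad\text{and}\qquad\mu\ge cu\sqrt m.$$

The probability that a Poisson number with mean $n'=(1-\eta)n$ exceeds $n$ is negligible. We may thus work in the Poisson model with parameter $n'$. This changes $m$ by a bounded factor, and Proposition 1 gives $(1-\eta)^2u\le u(n',k,\varepsilon)\le u$.

Put $u'=(1-\eta)^3u$. By Lemma 2, applied with $n'$, every alternative satisfies $\mu\ge u'\sqrt v$ and $\mu\ge cu\sqrt m$. By Proposition 2(c), the event
$$E=\{M\ge(1-x_k)\mu,\ \ S^2\le v+x_km\}$$
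has a complement of negligible probability. In both theorems $z=o(\sqrt m)$. On $E$ we therefore have $\widetilde S\le\sqrt v+o(\sqrt m)\le(1+o(1))\mu/u'$, and so
$$M\ge(1-o(1))\,u'\widetilde S,\qquad M\ge cu\sqrt m/2.\tag{10}$$
These estimates, and those below, are uniform in $(P,Q)$.

*The case $u\asymp1$.* Consider $H_0$ and condition on $N$. If $S^2\ge m^{1/4}$, Proposition 2(b) and the Berry–Esseen inequality bound the rejection probability by $1-\Phi(z)+C/S$. If $S^2<m^{1/4}$, Chebyshev's inequality bounds it by $S^2/(z^2\widetilde S^2)=O(m^{-1/4})$. This proves the bound on $\mathrm{err}_0$.

Now consider an alternative, and condition on a value of $N$ in $E$. Fix $K\ge2z$. If $M\ge K\widetilde S$, Chebyshev's inequality gives
$$\mathbb P(T\le z\widetilde S\mid N)\le\frac{4(S^2+CM)}{M^2}\le\frac4{K^2}+o(1).$$
If $M<K\widetilde S$, then (10) gives $\widetilde S\ge c'\sqrt m$. It follows that $S\sim\widetilde S$ and $M=o(S^2)$. By Proposition 2, $T_1/S\to0$ in probability, and the Berry–Esseen inequality shows that $T_2/S$ is asymptotically standard Gaussian. Using (10) again,
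$$\mathbb P(T\le z\widetilde S\mid N)\le\Phi(z-u')+o(1).$$
Since $u'$ is bounded, we can choose $K$ with $4/K^2\le\Phi(z-u')$ for all $k$. This proves Theorem 1.

*The case $u\to\infty$.* Here $z=u'/2$. For $0<y\le z$, apply Proposition 2(b) with $|\tau|=y/\widetilde S$, which is $O((z/\sqrt m)^{1/2})=o(1)$. Markov's inequality gives
$$\mathbb P(\pm T_2\ge y\widetilde S\mid N)\le\exp\{-(1-o(1))y^2/2\}.\tag{11}$$
Under $H_0$ we have $T=T_2$, so (11) bounds $\mathrm{err}_0$.

Under an alternative, on $E$, Proposition 2(a) and (10) show that $T_1>-x_kM$ except with negligible probability. In that case, $T\le z\widetilde S$ implies
$$T_2\le z\widetilde S-(1-x_k)M\le-(1-o(1))z\widetilde S.$$
Thus (11) bounds $\mathrm{err}_1$ as well. ∎

**Proof of Corollary 1.** Put $z=z_{1-\delta}$, and let $\bar n$ be the right-hand side of the claim, so that $u(\bar n,k,\varepsilon)=2z$. We have $z\ge z_{1-\delta_0}>0$ and $z^2\le2\log(1/\delta)=o(k)$. Hence (7) holds, and $\bar n\to\infty$ by (9).

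Fix $\eta\in(0,1)$, and put $n_+=\lceil(1+\eta)\bar n\rceil$ and $n_-=\lfloor(1-\eta)\bar n\rfloor$. By Proposition 1, the corresponding values $u_\pm$ are of order $z$ and satisfy
$$u_+\ge2z\sqrt{1+\eta},\qquad u_-\le2z\sqrt{1-\eta}.$$
Pass to a subsequence with $\delta\to\delta_*$.

If $\delta_*>0$, apply (8) with $\alpha$ slightly below $\delta_*$. For large $k$ we get $\beta_\alpha<\delta$ at $n_+$ and $\gamma>2\delta$ at $n_-$. If $\delta_*=0$, then $z^2\sim2\log(1/\delta)$, and Theorem 2 gives $\gamma<\delta$ at $n_+$ and $\gamma>2\delta$ at $n_-$.

Since a test may discard observations, in both cases $n_-<n^*\le n_+$ for large $k$. ∎

## 6 Supplementary proofs

For a sequence of weights $w$, write
$$W(\lambda)=\sum_{l\ge0}w_{l+2}\pi_l(\lambda),\qquad V(\lambda)=\sum_{l\ge0}w_{l+2}^2\pi_l(\lambda).$$
Then $2a=\mathbb E[D^2W(\Lambda)]$ and $2b=\mathbb E[\Lambda^2V(\Lambda)]$. The Cauchy–Schwarz inequality gives
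$$a(w,\nu)^2\le I(\nu)\,b(w,\nu),\qquad\text{hence also}\qquad2a(w,\nu)-b(w,\nu)\le I(\nu).\tag{12}$$
For $w_j=1/j$, Jensen's inequality gives $W(\lambda)\ge1/(\lambda+2)$, and
$$\lambda^2V(\lambda)=\sum_{j\ge2}(1-1/j)\pi_j(\lambda)\le\min(1,\lambda).$$
For these weights and $\nu\in\mathcal N(\rho)$, we deduce
$$2a\ge\mathbb E\frac{D^2}{\Lambda+2}\ge\frac{\rho^2}{\rho+2},\qquad2b\le1.\tag{13}$$

### 6.1 Proofs for Section 2

**Proof of Proposition 1.** Positivity of $J$ follows from (12) and (13). The point mass at $(\rho,\rho)$ shows that $J(\rho)\le\rho^2/2$.

Dividing $D$ by $t$ maps $\mathcal N(t\rho)$ into $\mathcal N(\rho)$ and multiplies $I$ by $t^{-4}$. The map $\nu\mapsto t\nu+(1-t)\delta_{(0,0)}$ sends $\mathcal N(\rho)$ into $\mathcal N(t\rho)$ and multiplies $I$ by $t$. This proves the first assertion.

By (12), the left-hand side of (5) is at most $J=J(\rho)$. For the converse, let $K\ge2$ be an integer. Let $\mathcal W_K$ be the set of sequences such that $0\le jw_j\le K$ for all $j$, with $jw_j$ constant for $j\ge K$. This set is convex, compact and finite-dimensional, and it increases with $K$.

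We use the following form of the minimax theorem [11]. If a function is continuous and concave in a variable ranging over a compact convex set, and convex in a variable ranging over a convex set, then the maximum over the first and the infimum over the second commute. The function $H=2a-b$ is continuous and concave in $w$, and affine in $\nu$. Hence
$$J_K:=\max_{w\in\mathcal W_K}\inf_{\nu\in\mathcal N(\rho)}H=\inf_{\nu\in\mathcal N(\rho)}\max_{w\in\mathcal W_K}H.$$
The sequence $J_K$ increases to a limit $J_\infty\le J$. We show that $J_\infty=J$.

Fix $r\ge8$ and $h>0$. For $K\ge r$, choose $\nu=\nu_K\in\mathcal N(\rho)$ such that
$$H(w,\nu)\le J_\infty+1/K\qquad\text{for all }w\in\mathcal W_K.\tag{14}$$

*Step 1: large values of $\Lambda$ contribute little to $\mathbb ED$.* Take $w_j=\sqrt r\,\mathbf 1\{j>r/2\}/j$. A Poisson variable with mean $\lambda>r$ lies in $[\lambda/2,3\lambda/2]$ with probability at least $1/2$. Hence $W(\lambda)\ge\sqrt r/(4\lambda)$ for $\lambda>r$. By Markov's inequality,
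$$b\le\frac r2\sum_{j>r/2}\mathbb E\pi_j(\Lambda)\le\rho.$$
So (14) gives $\mathbb E[D^2/\Lambda;\Lambda>r]\le4(J+1+\rho)/\sqrt r$. By Cauchy–Schwarz,
$$\mathbb E[D;\Lambda>r]\le\tau_r:=2\{\rho(J+1+\rho)\}^{1/2}r^{-1/4}.$$
From now on $r$ is so large that $\tau_r<\rho$.

*Step 2: truncation.* Put
$$g_l'=\mathbb E[D^2\pi_l(\Lambda);\Lambda\le r],\qquad f_l'=f_l+hr^2\pi_l(r).$$
Applying (13) and (14) to $w_j=1/j$ gives $\mathbb E[D^2;\Lambda\le r]\le(r+2)(J+2)$. Also $\pi_l(\lambda)\le e^r\pi_l(r)$ for $\lambda\le r$. Therefore $g_l'\le B\pi_l(r)$, with $B=e^r(r+2)(J+2)$.

It follows that $g_l'/f_l'\le B/(hr^2)$. It also follows that $\sum_{l>l_0}(g_l')^2/f_l'\le2h$ for some $l_0$ which does not depend on $K$.

The weights $w_{l+2}=(g_l'/f_l')\mathbf 1\{l\le l_0\}$ thus belong to $\mathcal W_K$ for large $K$. Since $g_l\ge g_l'$ and $f_l\le f_l'$, they satisfy $2H(w,\nu)\ge\sum_{l\le l_0}(g_l')^2/f_l'$. By (14),
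$$\frac12\sum_{l\ge0}\frac{(g_l')^2}{f_l'}\le J_\infty+\frac1K+h.\tag{15}$$

*Step 3: conclusion.* Let $\nu^r$ be the law of $(\Lambda,D\mathbf 1\{\Lambda\le r\})$, and put $\nu'=(\nu^r+h\delta_{(r,0)})/(1+h)$. Then $I(\nu')$ is at most the left-hand side of (15). Under $\nu'$ we have $\mathbb E\Lambda\le\rho+hr$ and $\mathbb ED\ge(\rho-\tau_r)/(1+h)$. Rescaling $D$ gives
$$J\le J(\rho+hr)\le\Big(\frac{(\rho+hr)(1+h)}{\rho-\tau_r}\Big)^4\Big(J_\infty+\frac1K+h\Big).$$
Let $K\to\infty$, then $h\to0$, then $r\to\infty$. We obtain $J_\infty=J$.

Finally, let $w\in\mathcal W_K$ attain $J_K$, and put $w_j'=w_j+\zeta/j$ with $\zeta>0$. Then $w'\in\mathcal W$. This change increases $a$, and it increases $b$ by at most $K\zeta+\zeta^2/2$. Since $a^2/b\ge2a-b$, the left-hand side of (5) is at least $J_K-K\zeta-\zeta^2/2$. Let $\zeta\to0$ and then $K\to\infty$. ∎

**Proof of Proposition 2.** Choose $A\ge1$ with $1/A\le jw_j\le A$ for $j\ge2$. Then
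$$\frac1{4A^2}\le w_j^2\binom j2\le\frac{A^2}2,\qquad j\ge2.\tag{16}$$
Expanding the products in $U_i$ gives the decomposition, with
$$T_1=\sum_iw_{N_i}\theta_i(N_i-1)\sum_r(s_{ir}-\theta_i),\qquad\xi_i=w_{N_i}\sum_{r<r'}(s_{ir}-\theta_i)(s_{ir'}-\theta_i).$$

(a) The variable $T_1$ is linear in the centered labels. The sum of its squared coefficients is $\sum_iw_{N_i}^2\theta_i^2(N_i-1)^2N_i\le2AM$. This gives the variance bound, and Hoeffding's inequality gives the tail bound.

(b) The conditional variance of $\xi_i$ is $w_{N_i}^2\binom{N_i}2(1-\theta_i^2)^2$. The sum of these variances lies between $S^2-AM$ and $S^2$.

If $N_i\le1$, then $\xi_i=0$. Otherwise put $G_i=N_i^{-1/2}\sum_r(s_{ir}-\theta_i)$. This variable is sub-Gaussian with parameter 1, so $\mathbb E(e^{G_i^2/4}\mid N)\le\sqrt2$. Since $|\xi_i|\le A(G_i^2+4)/2$, the lower bound in (16) yields
$$\mathbb E\big(|\xi_i|^3e^{c|\xi_i|}\mid N\big)\le Cw_{N_i}^2\binom{N_i}2.$$
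This gives the bound on the third moments. The bound on the Laplace transform follows from $e^y\le1+y+y^2/2+|y|^3e^{|y|}$.

(c) By (16), $S^2$ is a sum of independent variables with values in $[0,A^2/2]$. Its mean is at most $(A^2/2)\sum_i\mathbb P(N_i\ge2)\le A^2m/2$. Hence $\mathrm{Var}(S^2)\le Cm$, and Bernstein's inequality gives the tail bound.

To treat $M$, put $\varphi(j)=w_j\binom j2$. This function lies between $(j-1)_+/(2A)$ and $A(j-1)_+/2$. It is affine for large $j$, hence Lipschitz. We claim that, for a Poisson variable $Y$ with any mean $\lambda$, and for $0\le t\le1$,
$$\log\mathbb E\,e^{-t(\varphi(Y)-\mathbb E\varphi(Y))}\le Ct^2\,\mathbb E\varphi(Y).\tag{17}$$

If $\lambda\le2$, we use $e^{-y}\le1-y+y^2/2$ for $y\ge0$. The left-hand side of (17) is then at most $t^2\mathbb E\varphi(Y)^2/2\le Ct^2\lambda^2$, while $\mathbb E\varphi(Y)\ge\varphi(2)\pi_2(\lambda)\ge c\lambda^2$.

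If $\lambda>2$, then $\mathbb E\varphi(Y)\ge\lambda/(4A)$. Let $Y'$ be an independent copy of $Y$. By Jensen's inequality, symmetry and the Lipschitz property, the left-hand side of (17) is at most
$$\log\mathbb E\cosh\big(Ct(Y-Y')\big)=2\lambda(\cosh(Ct)-1)\le C'\lambda t^2.$$
This proves (17).

Apply (17) to each symbol with $t=\tau\theta_i^2$, where $0\le\tau\le1$. We obtain $\log\mathbb Ee^{-\tau(M-\mu)}\le C\tau^2\mu$, and we may assume $C\ge1$. Letting $\tau\to0$ gives the variance bound. Markov's inequality with $\tau=x/(2C)$ gives the tail bound. ∎

### 6.2 Proofs for Sections 3 and 4

**Proof of Proposition 3.**

(i) The lower bounds follow from (12) and (13). For the strict upper bound, let $h>0$ be small and put $\lambda_h=\rho(1-3h)/(1-h)$. Let $\nu$ give mass $h$ to $(3\rho,0)$ and mass $1-h$ to $(\lambda_h,\rho/(1-h))$. Then $\nu\in\mathcal N(\rho)$.

With $f_l^0=(1-h)\lambda_h^2\pi_l(\lambda_h)$, we have $g_l=(1-3h)^{-2}f_l^0$ and $f_l=f_l^0+9h\rho^2\pi_l(3\rho)$. Therefore
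$$2I(\nu)=(1-3h)^{-4}\Big\{\frac{\rho^2(1-3h)^2}{1-h}-9h\rho^2\sum_l\pi_l(3\rho)\frac{f_l^0}{f_l}\Big\}.$$
As $h\to0$, the last sum tends to 1 by dominated convergence. Thus $2I(\nu)=\rho^2(1-2h+o(h))$, which is less than $\rho^2$ for small $h$.

(ii) We have $w_j^2=(1+\zeta)\mathbf 1\{j=2\}+\zeta^2/j^2$, so $\lambda^2V(\lambda)\le\lambda^2e^{-\lambda}+2\zeta\lambda$. Moreover, $\lambda e^{-\lambda}\le\min(\lambda,1/e)$. It follows that
$$2b\le e^{-1}\mathbb E[\Lambda;\Lambda>\zeta]+3\zeta\rho\le4\rho.\tag{18}$$

Suppose first that $\mathbb E[D;\Lambda>\zeta]\ge\zeta\rho$. For $\lambda>\zeta$ we have $W(\lambda)\ge\zeta/(\lambda+2)\ge\zeta^2/(3\lambda)$. Cauchy–Schwarz gives $2a\ge\zeta^4\rho/3$. Hence $a^2/b\ge\zeta^8\rho/72$, which exceeds the required bound for small $\rho$.

Otherwise $\mathbb E[D;\Lambda\le\zeta]\ge(1-\zeta)\rho$. Since $W(\lambda)\ge e^{-\lambda}$, we get $2a\ge e^{-\zeta}(1-\zeta)^2\rho^2$. The condition $\varepsilon D\le\Lambda$ gives $\mathbb E[\Lambda;\Lambda\le\zeta]\ge\varepsilon(1-\zeta)\rho$. By (18), $2b\le\rho(1-\varepsilon+4e\zeta)/e$. The claim follows.

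(iii) The lower bound follows from (12) and (ii), with $\varepsilon=0$ and $\zeta$ arbitrarily small. For the upper bound, put $h=\rho(1-\rho)$. Let $\nu$ give mass $h$ to $(1,0)$ and mass $1-h$ to $(\rho^2,\rho/(1-h))$. Then $\nu\in\mathcal N(\rho)$ and
$$2I(\nu)\le\frac{\rho^4}{(1-h)^2h}\sum_l\frac{\pi_l(\rho^2)^2}{\pi_l(1)}\le\frac{e\rho^4e^{\rho^4}}{(1-h)^2h}\sim e\rho^3.\qquad∎$$

**Proof of Proposition 4.** Give each of $k_1=\lfloor n(1-\varepsilon)\rfloor$ symbols the probabilities $p_i=q_i=(1-\varepsilon)/k_1$. Take an even number $k_2\sim k$ of other symbols. Set $(p_i,q_i)=(2\varepsilon/k_2,0)$ on half of them and $(0,2\varepsilon/k_2)$ on the other half. Then $(P,Q)\in G(\varepsilon)$. As null hypothesis, take both distributions equal to $(P+Q)/2$.

The law of $N$ is the same in the two cases. We have $\lambda_i\to2$ on the first group of symbols and $\lambda_i\to0$ on the second. For $w_j=2/j$, formula (4) gives, under the alternative,
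$$\mu\sim2n^2\varepsilon^2/k\asymp\sqrt n,\qquad v\sim\kappa\,n(1-\varepsilon)/e.$$
Thus $\mu/\sqrt v\sim u/\sqrt\kappa$.

By Proposition 2, $S^2/v\to1$ in probability, and $M-\mu$ and $T_1$ are $o_P(\sqrt v)$. By the Berry–Esseen inequality, $T_2/\sqrt v\Rightarrow N(0,1)$. Therefore $Z/\sqrt v$ and $Z/S$ are asymptotically $N(0,1)$ under the null hypothesis and $N(u/\sqrt\kappa,1)$ under the alternative. The distribution functions converge uniformly, and the claim follows. ∎

### 6.3 Proofs of the lemmas of Section 5

**Proof of Lemma 1.** Take $\eta$ so small that $\bar\varepsilon\le(1+\varepsilon_0)/2$. In this proof, $N$ is the total count of a single symbol. It has the same law under $F_0$ and $F_1$. Given $N=j$, the labels $s_1,\dots,s_j$ are uniform under $F_0$. With $\theta=\sigma d/\lambda$,
$$1+R=\mathbb E\Big[\prod_{r=1}^j(1+\theta s_r)\ \Big|\ N=j\Big],\tag{19}$$
where the expectation is over $\theta$ only.

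*The case $\rho_0=0$.* Put $h=\bar\rho(1-\bar\varepsilon)$ and $\ell=\bar\rho\bar\varepsilon$, so that $\ell^2/h\to0$. Let $(\lambda,d)$ equal $(1,0)$ with probability $h$, and $(\ell,\ell)$ otherwise. The four conditions on $(\lambda,d)$ hold.

Let $t_j=\mathbb P(d>0\mid N=j)$, so that $t_j\le e\ell^j/h$. By (19), $R=0$ for $j\le1$, and for $j\ge2$,
$$R=t_j\big(2^{j-1}\mathbf 1\{s_1=\dots=s_j\}-1\big).$$
For large $k$ we get $|R|\le4e\ell^2/h\to0$, and hence $\mathbb E_0|R|^3=o(\mathbb E_0R^2)$. Moreover,
$$\mathbb E_0R^2=\sum_{j\ge2}\mathbb P(N=j)\,t_j^2\,(2^{j-1}-1).$$
Since $\mathbb P(N=2)\sim h/(2e)$ and $t_2\sim e\ell^2/h$, the term $j=2$ is equivalent to $e\ell^4/(2h)$. The other terms sum to $O(\ell^6/h)$, because $\mathbb P(N=j)\,t_j\le\ell^j/j!$. Thus
$$\bar u^2\sim\frac{e\,k\bar\rho^3\bar\varepsilon^4}{2(1-\bar\varepsilon)},$$
and Proposition 3(iii) gives the bounds on $\bar u$.

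*The case $\rho_0>0$.* Recall that $\varepsilon\to0$ and $\rho\varepsilon^2\to0$. We take $(\lambda,d)=(\Lambda,\bar\varepsilon D)$, where $(\Lambda,D)$ has the following law $\nu$.

If $\rho_0=\infty$, then $\nu$ is the point mass at $(\bar\rho,\bar\rho)$. In this case $I(\nu)=\bar\rho^2/2\sim J(\bar\rho)$.

If $\rho_0<\infty$, put $\rho_1=(1+\eta)\rho_0$. We fix $\nu\in\mathcal N(\rho_1)$ with
$$\mathbb E\Lambda=\mathbb ED=\rho_1,\qquad I(\nu)\le(1+\eta)J(\rho_1).$$
To obtain the two equalities, start from a nearly optimal law. Mix it, with a small weight $h$, with a point $(r,0)$ chosen so that $\mathbb E\Lambda=\rho_1$, and then rescale $D$. This multiplies $I$ by at most $(1-h)^{-3}$.

In both cases there is a constant $B$ with $\lambda\le B\rho$ and $|\theta|\le B\varepsilon$. So $d\le\lambda$ for large $k$, and the four conditions on $(\lambda,d)$ hold. By Proposition 1, $k\bar\varepsilon^4I(\nu)$ lies between $cu^2$ and $(1+C\eta)u^2$ for large $k$, with $C$ absolute.

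Since $\theta$ is symmetric, (19) expands as
$$R=\sum_{r\ge1}\mathbb E[\theta^{2r}\mid N=j]\sum_{A\subset\{1,\dots,j\},\,|A|=2r}\ \prod_{i\in A}s_i.$$
The terms are orthogonal under $F_0$. The contribution of $r=1$ to $\mathbb E_0R^2$ is
$$\sum_{j\ge2}\binom j2\frac{(\mathbb E[\theta^2\pi_j(\lambda)])^2}{\mathbb E\pi_j(\lambda)}=\bar\varepsilon^4I(\nu)\asymp\rho^2\varepsilon^4.$$
Put $y=3B^2\varepsilon^2N$. The terms $r\ge2$ contribute at most $\mathbb E\sum_{r\ge2}y^{2r}/(2r)!\le\mathbb E[y^4e^y]$.

We next use the Bonami inequality [17, Chapter 9]: a function of independent uniform signs with Fourier coefficients $\hat f(A)$ satisfies $\|f\|_4^2\le\sum_A3^{|A|}\hat f(A)^2$. It gives
$$\mathbb E_0R^4\le\mathbb E(\cosh y-1)^2\le\mathbb E[y^4e^{2y}].$$
The count $N$ is stochastically smaller than a Poisson variable with mean $B\rho$. As $\rho$ is bounded below and $\rho\varepsilon^2\to0$, Cauchy–Schwarz yields $\mathbb E[y^4e^{2y}]=O(\rho^4\varepsilon^8)=o(\rho^2\varepsilon^4)$.

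Hence $\mathbb E_0R^2\sim\bar\varepsilon^4I(\nu)$ and $\mathbb E_0R^4=o(\mathbb E_0R^2)$. Finally, $\mathbb E_0|R|^3\le(\mathbb E_0R^2\,\mathbb E_0R^4)^{1/2}=o(\mathbb E_0R^2)$. ∎

**Proof of Lemma 2.** Every $w\in\mathcal W$ satisfies $w_j\ge c/j$. By (4) and (13), $\mu\ge c\,n^2\varepsilon^2/(n+k)$. With (9), this proves the second inequality.

For the first, recall that $\mu^2/v=k\varepsilon^4a^2/b$. The empirical law $\nu$ in (4) belongs to $\mathcal N(\rho)$ and satisfies $\varepsilon D\le\Lambda$.

If $\rho_0=0$, we use Proposition 3(ii) and (iii), with $\zeta$ small enough.

If $\rho_0=\infty$, then $\varepsilon\to0$, and we use Proposition 3(i) with $w_j=1/j$.

If $0<\rho_0<\infty$, then again $\varepsilon\to0$. Take $\rho_1>\rho_0$. By (5), there is $w\in\mathcal W$ with $a^2/b\ge(1-\eta)J(\rho_1)$ on $\mathcal N(\rho_1)$. For large $k$, multiplying $D$ by $\rho_1/\rho$ maps $\mathcal N(\rho)$ into $\mathcal N(\rho_1)$. On $\mathcal N(\rho)$ we therefore have
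$$\frac{a^2}{b}\ge(1-\eta)\Big(\frac\rho{\rho_1}\Big)^4J(\rho).$$
Choosing $\rho_1$ so that $(\rho_0/\rho_1)^4>1-\eta$ completes the proof. ∎
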